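\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bq}{\mathbf{q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Long gaps between primes via least prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that some gap between consecutive primes up to $X$ has
length $\gg \log X\log\log X$, with an effective constant. This contains the
theorem of Ford, Green, Konyagin, Maynard and Tao. The bound is known from
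recent work of OpenAI, whose overall plan we keep. The new ingredient is an
explicit function of least prime factors which, after smoothing, replaces the
multidimensional sieve. No hypergraph covering or count of smooth numbers is
needed, and we use nothing about primes beyond the estimates of Chebyshev and
Mertens.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

List the primes as $p_1<p_2<\cdots$, and put
\[
 G(X):=\max_{p_{n+1}\le X}(p_{n+1}-p_n).
\]
The primes up to $X$ are on average about $\log X$ apart, and Westzynthius
\cite{West} showed in 1931 that $G(X)/\log X$ is unbounded. After work of
Erd\H{o}s \cite{Erd}, Rankin \cite{Ran} reached the
bound\footnote{Here $\log_j$ is the $j$-fold iterate of the logarithm.}
\[
 G(X)\gg\frac{\log X\log_2X\log_4X}{(\log_3X)^2}.
\]
This order of magnitude stood until 2014, when Ford, Green, Konyagin and Tao
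\cite{FGKT} and, independently, Maynard \cite{May} proved it with an
arbitrarily large constant. Together, these five authors \cite{FGKMT} then
obtained the effective estimate
\begin{equation}\label{fgkmt}
 G(X)\gg\frac{\log X\log_2X\log_4X}{\log_3X}.
\end{equation}
There were two further advances in 2026. A tilted sieve due to GPT-5.6 Sol (see
\cite{Fre}) gave $G(X)\gg\log X\log_2X/\log_4X$, and OpenAI \cite{OAI} proved
\begin{equation}\label{oai}
 G(X)\gg\frac{\log X(\log_2X)^2\log_4X}{(\log_3X)^2}.
\end{equation}

The aim of this paper is a simple proof of \eqref{fgkmt}. The argument gives
slightly more.

\begin{thm}[Long gaps]\label{main}
There are effectively computable constants $c,X_0>0$ such that
\[
 G(X)\ge c\log X\log_2X\qquad(X\ge X_0).
\]
In particular, \eqref{fgkmt} holds for all large $X$ with an effective constant.
\end{thm}

In view of \eqref{oai}, only the proof is offered as new.

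\subsection{Historical background}

The proof in \cite{FGKMT} covers a long interval by one residue class for each
prime up to about $\log X$. It rests on the Erd\H{o}s--Rankin sieve, uniform
estimates for the Maynard--Tao weights, a theorem of Bombieri--Vinogradov type,
and a hypergraph covering theorem. Freiberg \cite{Fre} gives an elementary
covering argument based on the tilted sieve alone, but it misses \eqref{fgkmt}
by a factor $(\log_4X)^2$.

The simplest earlier route to \eqref{fgkmt} that we know, and the work closest
to this paper, is \cite{OAI}. There the small primes leave $k$ positions of the
interval uncovered, giving $k$ linear forms in a variable $t$. Proposition~1.2
of \cite{OAI} finds $t\le e^{O(k)}$ at which all the forms are composite.
Radomskii \cite{Rad} extends this proposition and gives a detailed account of
its proof, on which our description is based. He also combines it with a trivial
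preliminary sieve, and the bound of Theorem~\ref{main} is the case
$\mathcal B=\{0\}$ of \cite[Theorem 1.1]{Rad}.

In those papers $t$ is found by means of a multidimensional sieve weight
\[
 \Bigg(\sum_{\substack{r_1\cdots r_k\le D\\ (r_i,r_j)=1\ (i\ne j)}}\
 \prod_{i=1}^k a(r_i)\psi_{i,r_i}(t)\Bigg)^2 .
\]
The $\psi_{i,r}$ are normalized Ramanujan sums, and the signed coefficients
$a(1)=1$, $a(r)=-1/(B\log r)$ are tuned to cancel when a form is prime. One has
to estimate $B$ and several moments of the coefficients, to allow for the terms
not being orthogonal, and to show that the main term and the cancellation both
survive the two restrictions on the tuples. None of these steps occurs below.

Like \cite{OAI}, we use primes much larger than $\log X$ as divisors, so we do
not recover the lower bound for Jacobsthal's function that \cite{FGKMT} proves
on the way to \eqref{fgkmt}.

\subsection{Method of proof}

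If $Q=\lfloor\sqrt y\rfloor!$, then $Qt+j$ is composite for every composite
$j\le y$ and every $t\ge1$. This leaves the $k=\pi(y)$ forms $Qt+p_i$. We look
for $t\le e^{O(k)}$ such that each of them has a prime factor between $y$ and
$z=\exp(k^{1/4})$. Let $q_i(t)$ be the least such factor of $Qt+p_i$, with
$q_i(t)=z$ if there is none. The proof is built on the function
\[
 F(t)=\prod_{i=1}^k\log\frac{\log z}{\log q_i(t)},
\]
which is positive exactly at the integers $t$ that we want.

The period of $F$ is enormous, but most of its Fourier mass lies on fractions
with denominator $e^{O(k)}$. The reason is that a typical factor of $F$ has size
about $\log_2z$, and usually changes by only $O(1)$ when its form acquires a new
least prime factor. We damp the remaining frequencies by averaging $F$ over a
random shift, and then discard them. The resulting function $R$ is still very
small at the unwanted $t$, and its mean square can be computed on any interval
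of length $e^{Ck}$. Such an interval therefore cannot consist of unwanted $t$
alone.

We present these steps in reverse order. Theorem~\ref{energy} is proved in
Section~\ref{sec:energy}, and the deductions are arranged as follows:
\[
 \text{Thm \ref{energy}}\ \underset{\S\ref{sec:noise}}{\implies}\
 \text{Thm \ref{weight}}\ \underset{\S\ref{sec:weight}}{\implies}\
 \text{Thm \ref{escape}}\ \underset{\S\ref{sec:shifts}}{\implies}\
 \text{Thm \ref{main}}.
\]

\subsection{Acknowledgments}

Theorem~\ref{escape} is essentially \cite[Proposition 1.2]{OAI}, in the form
about divisibility used in \cite{Rad}. From \cite{OAI} we also take the plan of
proving it with a square weight that is small on each sifted set, and the idea
of gaining from the many scales between $y$ and $z$. The functions $R_i$ of
Section~\ref{sec:weight} imitate the usual sieve step of putting $d_i=1$ when
the $i$th form is prime.

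The noise operator of Section~\ref{sec:noise} and the identity \eqref{influence}
are standard in analysis on product spaces \cite[Chapter 8]{OD}, and
Lemma~\ref{meansq} is a crude large sieve. Functions of small energy and
restricted support are used in a similar spirit in coding theory, by Friedman
and Tillich \cite{FT} and by Navon and Samorodnitsky \cite{NS}. What we believe
to be new is the function $F$, its energy bound, and the passage from that bound
to a sieve weight. No result from any of these sources is assumed.

\section{Notational conventions}\label{sec:notation}

Implied constants are absolute. They are all effectively computable, as are the
thresholds implicit in the word ``large''. The letter $p$ is reserved for
primes, random variables are set in boldface, and $e(\theta):=e^{2\pi i\theta}$.

We quote only Bertrand's postulate and the estimates of Chebyshev and Mertens
\cite[Chapter XXII]{HW}: for $v\ge u\ge2$,
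\begin{equation}\label{cm}
 \pi(v)\asymp\frac{v}{\log v},\qquad
 \sum_{p\le v}\frac{\log p}{p}\ll\log v,\qquad
 \prod_{u<p\le v}\Big(1-\frac1p\Big)\asymp\frac{\log u}{\log v}.
\end{equation}

Let $P$ be squarefree. We identify functions on $\Z/P\Z$ with $P$-periodic
functions on $\Z$, and likewise for sets. The \emph{coordinates} of
$t\in\Z/P\Z$ are its residues modulo the primes $p\mid P$. By the Chinese
remainder theorem they may be prescribed freely. We write $\bt$ for a uniformly
random element of $\Z/P\Z$, and put $\|F\|^2:=\E|F(\bt)|^2$. Fourier inversion
and Parseval's identity read
\[
 F(t)=\sum_\alpha\widehat F(\alpha)e(\alpha t),\qquad
 \|F\|^2=\sum_\alpha|\widehat F(\alpha)|^2,
\]
where $\alpha$ runs over the fractions $a/P$ with $0\le a<P$. Let $d(\alpha)$ be
the denominator of $\alpha$ in lowest terms. By partial fractions, there are
integers $b_p$ with $p\nmid b_p$ such that
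\begin{equation}\label{char}
 e(\alpha t)=\prod_{p\mid d(\alpha)}e(b_pt/p).
\end{equation}

We say that $F$ has \emph{level} $D$ if $\widehat F(\alpha)=0$ whenever
$d(\alpha)>D$. Equivalently, $F$ is a sum of functions each of which has a
period $m\mid P$ with $m\le D$.

\begin{lem}[Mean square on an interval]\label{meansq}
If $R$ has level $D\ge1$ and $I$ is a set of $T\ge D^4$ consecutive integers,
then
\[
 \frac12\|R\|^2\le\frac1T\sum_{t\in I}|R(t)|^2\le\frac32\|R\|^2 .
\]
\end{lem}

\begin{proof}
At most $D^2$ frequencies occur in $R$. Two distinct ones $\alpha,\beta$ are at
least $D^{-2}$ apart modulo $1$, so the geometric sum
$\sum_{t\in I}e((\alpha-\beta)t)$ has modulus at most $D^2/2$. When we expand
$\sum_{t\in I}|R(t)|^2$, the diagonal terms give $T\|R\|^2$. By Cauchy--Schwarz,
the others contribute at most
$\frac12D^2(\sum_\alpha|\widehat R(\alpha)|)^2\le\frac12D^4\|R\|^2$ in modulus.
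\end{proof}

\section{Sieving the prime shifts}\label{sec:shifts}

For the rest of the paper $y$ is large, $k$ is an integer with
\begin{equation}\label{k-range}
 \sqrt y\le k\le y/2,
\end{equation}
and
\[
 z:=\exp(k^{1/4}),\qquad \PP:=\{p: y<p<z\},\qquad P:=\prod_{p\in\PP}p .
\]
For each $p\in\PP$ we are given $k$ \emph{distinct} residue classes
$a_{p,1},\dots,a_{p,k}$ modulo $p$. They define the sifted sets
\[
 S_i:=\{t\in\Z: t\not\equiv a_{p,i}\ (\mathrm{mod}\ p)
 \text{ for every }p\in\PP\}\qquad(1\le i\le k).
\]

\begin{thm}[Escaping the sifted sets]\label{escape}
There is an absolute constant $C\ge1$ such that every set of at least $e^{Ck}$
consecutive integers has an element outside $S_1\cup\dots\cup S_k$.
\end{thm}

Let us deduce Theorem~\ref{main}. For a small constant $c>0$ and large $X$, take
\[
 y:=\lceil c\log X\log_2X\rceil,\qquad k:=\pi(y),\qquad
 Q:=\lfloor\sqrt y\rfloor! .
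\]
By \eqref{cm} we have \eqref{k-range} and $k\ll c\log X$, so we may fix $c$ such
that $e^{Ck}\le X^{1/3}$ for all large $X$. Since $\log Q\le\sqrt y\log y$, we
also have $Q\le X^{1/3}$.

No $p\in\PP$ divides $Q$, so the congruence $Qt+p_i\equiv0\pmod p$ has a unique
root $a_{p,i}$. These $k$ roots are distinct because $p_1,\dots,p_k<p$.
Theorem~\ref{escape} gives an integer $t\in(\sqrt X,2\sqrt X]$ lying in no
$S_i$.

Now let $2\le j\le y$. If $j=p_i$ is prime, then $Qt+j$ has a factor in $\PP$,
since $t\notin S_i$. If $j$ is composite, its least prime factor divides $Q$ and
hence $Qt+j$. In either case $Qt+j$ has a prime factor below $z$, and
$z\le e^k<t$. Thus $Qt+2,\dots,Qt+y$ are all composite. They are less than
$X/2$, so by Bertrand's postulate the next prime after them is at most $X$. This
proves $G(X)\ge y$.

\begin{remark}
For large $x$ one may instead take $y=x\log^2x$, $k=\lfloor x/(2C)\rfloor$ and
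$Q=\prod_{p\le x}p$. For any integers $b\ge0$ and $1\le s_1<\dots<s_k\le y$,
Theorem~\ref{escape} then gives $t\in(e^x/2,e^x]$ with every $b+Qt+s_i$
composite. This is the statement that \cite{OAI} combines with the
Erd\H{o}s--Rankin sieve to obtain \eqref{oai}.
\end{remark}

Our task is now Theorem~\ref{escape}.

\section{Using a weight of small level}\label{sec:weight}

\begin{thm}[A weight avoiding the sifted sets]\label{weight}
There is a function $R$ on $\Z/P\Z$, of some level $D$ with
$1\le D\le e^{O(k)}$, such that
\begin{equation}\label{small}
 3\sum_{i=1}^k\E\big(|R(\bt)|^2\,\big|\,\bt\in S_i\big)<\|R\|^2 .
\end{equation}
\end{thm}

We derive Theorem~\ref{escape} from this. Fix $i$. Given $t\in\Z/P\Z$, move it
to a random point $\mathbf s_i(t)$ of $S_i$ as follows. For each $p$ with
$t\equiv a_{p,i}\pmod p$, replace that coordinate by one of the other $p-1$
classes, chosen uniformly and independently. Leave the remaining coordinates
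alone. The function
\[
 R_i(t):=\E\,R(\mathbf s_i(t))
\]
has three properties.
\begin{itemize}
\item It agrees with $R$ on $S_i$, since points of $S_i$ are not moved.
\item It has level $D$. Indeed, for $m\mid P$ the distribution of
$\mathbf s_i(t)$ modulo $m$ depends only on $t$ modulo $m$, so the linear map
$R\mapsto R_i$ preserves the property of having period $m$.
\item It satisfies $\|R_i\|^2\le\E(|R(\bt)|^2\mid\bt\in S_i)$. This follows from
Cauchy--Schwarz, because a uniform point of $\Z/P\Z$ is moved to a uniform point
of $S_i$.
\end{itemize}

Suppose that a set $I$ of $T\ge D^4$ consecutive integers lies in
$S_1\cup\dots\cup S_k$. By the first property, $|R|^2\le\sum_i|R_i|^2$ on $I$.
By the second, Lemma~\ref{meansq} applies to all these functions, and it gives
$\|R\|^2\le3\sum_i\|R_i\|^2$. By the third, this contradicts \eqref{small}.
Since $D^4\le e^{O(k)}$, Theorem~\ref{escape} follows.

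We turn to the construction of $R$.

\section{Using a noise operator}\label{sec:noise}

Define the \emph{energy} of a function $F$ on $\Z/P\Z$ by
\[
 \cE(F):=\sum_\alpha|\widehat F(\alpha)|^2\log d(\alpha).
\]

\begin{thm}[A function of small energy]\label{energy}
There is a function $F$ on $\Z/P\Z$ that vanishes on $S_1\cup\dots\cup S_k$ and
satisfies $\|F\|=1$ and $\cE(F)\le C_0k$, where $C_0\ge1$ is an absolute
constant.
\end{thm}

To obtain Theorem~\ref{weight} from such an $F$, set
\[
 D:=e^{10C_0k},\qquad \tau:=\frac{\log k}{10C_0k},\qquad
 H(t):=\sum_\alpha d(\alpha)^{-\tau}\widehat F(\alpha)e(\alpha t),
\]
and let $R$ be the part of this sum with $d(\alpha)\le D$. Then $R$ has level
$D$, and Parseval's identity gives
\begin{equation}\label{tail}
 \|H-R\|\le D^{-\tau}=1/k .
\end{equation}
The numbers $|\widehat F(\alpha)|^2$ sum to $1$, so by Jensen's inequality
$\|H\|^2\ge e^{-2\tau\cE(F)}\ge k^{-1/5}$. Hence
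\begin{equation}\label{lower}
 \|R\|^2\gg k^{-1/5}.
\end{equation}

To bound $H$ on $S_i$, we write it as an average of translates of $F$. Let
$\bu\in\Z/P\Z$ be independent of $\bt$ and have independent coordinates. Its
coordinate at $p$ is set to $0$ with probability $p^{-\tau}$, and is otherwise
drawn uniformly from $\Z/p\Z$. By \eqref{char} we have
$\E\,e(\alpha\bu)=d(\alpha)^{-\tau}$, and therefore
\[
 H(t)=\E\,F(t+\bu).
\]

A shift by $\pm\bu$ rarely carries a point into or out of $S_i$. If $t\in S_i$,
then the union bound and \eqref{cm} give
\begin{equation}\label{out}
 \PR(t+\bu\notin S_i)\le\sum_{p\in\PP}\frac{1-p^{-\tau}}p
 \le\tau\sum_{p\in\PP}\frac{\log p}p\ll\tau\log z .
\end{equation}
If $t\notin S_i$, choose $p$ with $t\equiv a_{p,i}\pmod p$. That coordinate must
change for the point to enter $S_i$, so
\begin{equation}\label{in}
 \PR(t-\bu\in S_i)\le1-p^{-\tau}\le\tau\log z .
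\end{equation}
Both probabilities are thus at most some $\eta\ll k^{-3/4}\log k$.

Since $F$ vanishes on $S_i$, Cauchy--Schwarz and \eqref{out} show that
$|H(t)|^2\le\eta\,\E|F(t+\bu)|^2$ for $t\in S_i$. We average over $t$, translate
by $\bu$, and apply \eqref{in} at the points where $F\ne0$:
\[
 \|1_{S_i}H\|^2\le\eta\,\E\big(1_{S_i}(\bt)|F(\bt+\bu)|^2\big)
 =\eta\,\E\big(1_{S_i}(\bt-\bu)|F(\bt)|^2\big)\le\eta^2 .
\]
With \eqref{tail}, this yields $\|1_{S_i}R\|\ll k^{-3/4}\log k$. Also
$\PR(\bt\in S_i)\gg1/\log z=k^{-1/4}$ by \eqref{cm}. Therefore
\[
 \sum_{i=1}^k\E\big(|R(\bt)|^2\,\big|\,\bt\in S_i\big)
 =\sum_{i=1}^k\frac{\|1_{S_i}R\|^2}{\PR(\bt\in S_i)}
 \ll k\cdot k^{1/4}\cdot k^{-3/2}\log^2k=k^{-1/4}\log^2k .
\]
As $k$ is large, comparison with \eqref{lower} proves \eqref{small}.

Only Theorem~\ref{energy} is left.

\section{Verification of the energy estimate}\label{sec:energy}

Let $q_i(t)$ be the least $p\in\PP$ with $t\equiv a_{p,i}\pmod p$, and put
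$q_i(t):=z$ if $t\in S_i$. Write $\bq_i:=q_i(\bt)$, and define
\[
 h(v):=\log\frac{\log z}{\log v},\qquad
 F(t):=\prod_{j=1}^kh(q_j(t)),\qquad
 F_i(t):=\prod_{j\ne i}h(q_j(t)).
\]
Since $h(z)=0$, the function $F$ vanishes on every $S_i$. It is not identically
zero: by \eqref{cm} the set $\PP$ has at least $k$ elements, and by using a
different prime for each $i$ we can make every $q_i(t)$ less than $z$. It
suffices to prove $\cE(F)\ll k\|F\|^2$, since we may then divide $F$ by $\|F\|$.
This bound is the combination of the next two lemmas.

\begin{lem}[Changing one coordinate]\label{change}
We have $\displaystyle\cE(F)\ll\sum_{i=1}^k\E\big(F_i(\bt)^2\log\bq_i\big)$.
\end{lem}

\begin{proof}
Let $M_pF$ be the average of $F$ over the coordinate at $p$, the others being
held fixed. By \eqref{char}, $M_p$ deletes the frequencies with
$p\mid d(\alpha)$ and keeps the rest. As $d(\alpha)$ is squarefree, Parseval's
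identity gives
\begin{equation}\label{influence}
 \cE(F)=\sum_{p\in\PP}\|F-M_pF\|^2\log p .
\end{equation}

Fix $p$ and all coordinates except the one at $p$. Call $t$ \emph{free} if its
coordinate at $p$ is none of $a_{p,1},\dots,a_{p,k}$. The values
$q_1(t),\dots,q_k(t)$ are the same for all free $t$. Moving a free $t$ to the
class $a_{p,i}$ replaces $q_i(t)$ by $\min(p,q_i(t))$, and does not affect the
other $q_j(t)$ because the classes are distinct. So it increases $F$ by
\[
 \Delta_{p,i}(t):=1_{p<q_i(t)}\,F_i(t)\log\frac{\log q_i(t)}{\log p}.
\]
The variance of $F$ in this coordinate is at most its mean square deviation from
its value at the free points. That deviation is $\frac1p\sum_i\Delta_{p,i}(t)^2$,
for any free $t$. Since $p>y\ge2k$, at least half of the $p$ choices of $t$ are
free. Averaging over the other coordinates, we find
\begin{equation}\label{var}
 \|F-M_pF\|^2\le\frac2p\sum_{i=1}^k\E\,\Delta_{p,i}(\bt)^2 .
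\end{equation}

Finally, for $q\ge2$, group the primes $p<q$ according to the integer part $n$
of $\log(\log q/\log p)$. In the $n$th group $\log p\le e^{-n}\log q$, so
\eqref{cm} gives
\[
 \sum_{p<q}\frac{\log p}p\Big(\log\frac{\log q}{\log p}\Big)^2
 \ll\sum_{n\ge0}(n+1)^2e^{-n}\log q\ll\log q .
\]
The lemma follows on inserting \eqref{var} into \eqref{influence} and using this
bound with $q=\bq_i$.
\end{proof}

\begin{lem}[Size of the least prime]\label{least}
For each $i$ we have $\E\big(F_i(\bt)^2\log\bq_i\big)\ll\|F\|^2$.
\end{lem}

\begin{proof}
Condition on any possible values of the $\bq_j$ with $j\ne i$, and write $\PR'$
and $\E'$ for conditional probability and expectation. The conditioning
prescribes the coordinate of $\bt$ at each $p\in\PP$ that is one of these
values, and there are fewer than $k$ such primes. At any other $p\in\PP$ it only
forbids the classes $a_{p,j}$ with $j\ne i$ and $\bq_j>p$. The coordinates
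therefore remain independent. At each prime of the second kind the class
$a_{p,i}$ is still allowed, so it has probability at least $1/p$. Since
$(1-1/y)^k\ge1-k/y\ge\frac12$, we obtain from \eqref{cm} that
\begin{equation}\label{q-tail}
 \PR'(\bq_i>v)\le\Big(1-\frac1y\Big)^{-k}\prod_{y<p\le v}\Big(1-\frac1p\Big)
 \ll\frac{\log y}{\log v}\qquad(y\le v<z).
\end{equation}

We use this twice, noting that $\log_2z=\frac14\log k\asymp\log y$ by
\eqref{k-range}. First,
\[
 \E'\log\bq_i=\log y+\int_y^z\PR'(\bq_i>v)\,\frac{dv}v
 \ll\log y\,\log_2z\ll\log^2y .
\]
Second, take $v=\exp(k^{1/8})$, which lies in $[y,z)$ for large $y$. By
\eqref{q-tail}, we have $\bq_i\le v$ with conditional probability at least
$\frac12$, and in that event $h(\bq_i)\ge h(v)=\frac18\log k$. Hence
\[
 \E'h(\bq_i)^2\gg\log^2y\gg\E'\log\bq_i .
\]
Multiply by $F_i(\bt)^2$, which is constant under the conditioning, and average
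over the values of the $\bq_j$. Since $F_i(\bt)h(\bq_i)=F(\bt)$, the lemma
follows.
\end{proof}

Theorem~\ref{energy} is now proved, and with it Theorems~\ref{weight},
\ref{escape} and~\ref{main}.

\begin{thebibliography}{99}

\bibitem{Erd} P. Erd\H{o}s, \emph{On the difference of consecutive primes},
Quart. J. Math. Oxford Ser. \textbf{6} (1935), 124--128.

\bibitem{FGKMT} K. Ford, B. Green, S. Konyagin, J. Maynard and T. Tao,
\emph{Long gaps between primes}, J. Amer. Math. Soc. \textbf{31} (2018),
65--105; arXiv:1412.5029.

\bibitem{FGKT} K. Ford, B. Green, S. Konyagin and T. Tao, \emph{Large gaps
between consecutive prime numbers}, Ann. of Math. \textbf{183} (2016), 935--974.

\bibitem{Fre} T. Freiberg, \emph{A tyro's approach to the tilted sieve: beyond
the Erd\H{o}s--Rankin bound}, preprint (2026), arXiv:2609.28253.

\bibitem{FT} J. Friedman and J.-P. Tillich, \emph{Generalized Alon--Boppana
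theorems and error-correcting codes}, SIAM J. Discrete Math. \textbf{19} (2005),
700--718.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An introduction to the theory
of numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{May} J. Maynard, \emph{Large gaps between primes}, Ann. of Math.
\textbf{183} (2016), 915--933.

\bibitem{NS} M. Navon and A. Samorodnitsky, \emph{Linear programming bounds for
codes via a covering argument}, Discrete Comput. Geom. \textbf{41} (2009),
199--207.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean functions}, Cambridge
University Press, 2014.

\bibitem{OAI} OpenAI, \emph{Improved long gaps between primes}, preprint (2026),
\texttt{github.com/openai/LongGapsBetweenPrimes}.

\bibitem{Rad} A. Radomskii, \emph{Additive complements to the primes and large
gaps between Romanoff numbers}, preprint (2026), arXiv:2610.14127.

\bibitem{Ran} R. A. Rankin, \emph{The difference between consecutive prime
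numbers}, J. London Math. Soc. \textbf{13} (1938), 242--247.

\bibitem{West} E. Westzynthius, \emph{\"Uber die Verteilung der Zahlen, die zu
den $n$ ersten Primzahlen teilerfremd sind}, Comment. Phys.-Math. Soc. Sci.
Fenn. \textbf{5} (1931), no.~25, 1--37.

\end{thebibliography}

\end{document}
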